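\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Irreducible integrable modules for current algebras]{Universal central extensions of current algebras: their irreducible integrable modules}
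\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal central extension, integrable modules, Krichever-Novikov algebras, DJKM algebras, toroidal Lie algebras}

\begin{abstract}
We determine all irreducible integrable modules for the universal central extension of $\g\otimes R$, where $\g$ is a finite dimensional simple complex Lie algebra and $R$ is any finitely generated commutative $\C$-algebra. No grading, highest weight or finiteness condition is assumed. Each such module is a tensor product of standard affine modules, placed on formal branches of $\Spec R$ at infinity, and finite dimensional evaluation modules. In particular the center acts by a finite sum of residues.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives the complete list of irreducible integrable modules for the universal central extension $\hg(R)$ of a current algebra $\g\otimes R$. The ring $R$ is any finitely generated commutative $\C$-algebra, so the result covers Krichever-Novikov current algebras of every genus, their singular degenerations, and toroidal Lie algebras (without degree derivations). Integrable means only that the root vectors in $\g_\alpha\otimes R$ act locally nilpotently. A homomorphism $R\to\C((z))$ with a pole is a formal branch of $\Spec R$ at infinity, and a standard module of the affine Lie algebra can be pulled back along it. We prove that the irreducible integrable modules are exactly the finite tensor products of such pull backs, along distinct branches, with evaluation modules at distinct points. There is a single restriction: no algebraic curve may have all of its branches at infinity in use (Theorem~\ref{main}). When $\dim R\geq2$ the branches can be transcendental, like $(z^{-1},e^z)$ in the plane.

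C. Kassel \cite{K} identified the center of $\hg(R)$ with $\Omega^1_R/dR$. M. Bremner \cite{Br1,Br2} made the bracket explicit for the elliptic and four point rings. B. Cox and V. Futorny \cite{CF} did so, as preparation for representation theory, for the ring found by Date, Jimbo, Kashiwara and Miwa (DJKM) in their work on the Landau-Lifshitz equation \cite{DJKM}. The representations constructed in this subject tend to use only part of the center. Those of Schlichenmaier and Sheinman \cite{SS} belong to a one dimensional extension, and in the free field modules of \cite{CFM} four of the five central generators of the DJKM algebra act by zero. Our theorem says exactly how much of the center integrable modules can see: a character of $\Omega^1_R/dR$ occurs if and only if it is a finite sum of residues.

The earlier classifications on which we build assume more than integrability. V. Chari \cite{C} and Chari and A. Pressley \cite{CP1} for affine algebras, and S. Eswara Rao \cite{E} for toroidal algebras, require finite dimensional weight spaces. Chari and Pressley \cite{CP2} found that tensor products of standard and evaluation modules give further irreducible modules (see also \cite{GZ}). H. Li \cite{L} characterized these among the modules on which the currents become fields after multiplication by a polynomial, and Guo, Tan and Wang \cite{GTW} studied toroidal analogues of Li's categories. The main difficulty here is that integrability supplies no such condition. A priori, a vector need not be killed by any nonconstant current.

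We overcome this by enlarging the module so that a linear function becomes invertible. The tool is the commutative algebra generated by one root space, which is also central in \cite{FS,BS,PS}, combined with Gabriel localization. Evaluation modules are then split off by an exchange argument borrowed from the Razmyslov-Zubrilin theory of Capelli identities \cite{Z}. Section 2 contains general lemmas, Section 3 carries out these steps, and Section 4 states and proves the classification.

\section{Integrable Modules for Universal Central Extensions}
Let $R$ be a commutative $\C$-algebra with unit. Normalize the invariant form of $\g$ so that the highest root $\theta$ has $(\theta,\theta)=2$, and let $e,h,f$ be an $\mathfrak{sl}_2$-triple for $\theta$. Write $x(\varphi)=x\otimes\varphi$. By \cite{K} the universal central extension of $\g\otimes R$ is $\hg(R)=(\g\otimes R)\oplus\Omega^1_R/dR$, with
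\begin{equation}\label{bracket}
[x(\varphi),y(\psi)]=[x,y](\varphi\psi)+(x,y)\,\overline{\psi\,d\varphi}.
\end{equation}
A module is \emph{integrable} if $x(\varphi)$ is locally nilpotent for every root vector $x$ and every $\varphi\in R$. If $R$ is finitely generated, an irreducible module has countable dimension, so its endomorphisms are scalars. In Sections 2 and 3 the center acts on every $\hg(R)$-module by a character, denoted $\chi$.

Exponentials of root vectors act on an integrable module and implement the corresponding automorphisms of $\hg(R)$. Hence $x(\varphi)$ is locally nilpotent whenever $x$ is conjugate to $f$. Fix a basis $\mathcal B$ of $\g$ consisting of such conjugates. By the PBW theorem, a finite dimensional Lie algebra spanned by locally finite operators acts locally finitely. In particular $\g$ does, so the simply connected group $G$ acts.

Suppose $R$ has a fixed finite set of generators, and let $\deg\psi$ be the least degree of a polynomial in them representing $\psi$. A \emph{word} $x_1(\psi_1)\cdots x_m(\psi_m)$ has length $m$ and degree $\sum\deg\psi_i$. Let $U_m$ be the span of the words of length at most $m$.

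\begin{lem}\label{short}
Let $v$ lie in an integrable module and let $\epsilon>0$. There is an $N$ such that, for all $j$, every word of degree at most $j$ maps $v$ into $U_{\epsilon j+N}v$.
\end{lem}
\begin{proof}
Choose a basis of $R$ adapted to the degree filtration. Call $x(\psi)$ a letter if $x\in\mathcal B$ and $\psi$ is in this basis. For each letter $\xi$ choose $N_\xi$ with $\xi^{N_\xi}v=0$. Reordering a word changes it by shorter words of no larger degree. By induction on length we need only consider words in which each $\xi$ occurs fewer than $N_\xi$ times. Such a word of degree at most $j$ has length at most $\epsilon j+\sum_{\deg\xi\leq1/\epsilon}N_\xi$.
\end{proof}

\begin{lem}\label{nil}
Let $R$ be arbitrary and $V$ irreducible and integrable. If $J\subset R$ is a nilpotent ideal, then $(\g\otimes J)V=0$.
\end{lem}
\begin{proof}
By induction we may assume $J^2=0$. For $\nu,\nu'\in J$ the operators $e(\nu),f(\nu')$ are locally nilpotent and have scalar commutator. Taking a trace on a finite dimensional invariant subspace shows that this scalar is zero. So $\g\otimes J$ acts by commuting operators, all locally nilpotent. For $\tau\in\C$, the conjugate of $f(\nu)$ by $\exp\tau e(\varphi)$ is such an operator plus the scalar $\tau\chi(\nu\,d\varphi)$, and it is locally nilpotent. Hence $\chi(J\,dR)=0$, and $(\g\otimes J)V$ is a submodule.

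If it is nonzero, then a nonzero $v$ satisfies $v=uv$, where every word in $u$ has a factor in $\g\otimes J$. Pass to a finitely generated subring containing the functions in $u$, and choose the basis in Lemma~\ref{short} adapted also to $J$. The rewriting in that proof never lowers the number of letters from $\g\otimes J$. So $v=u^jv$ is a combination of words, applied to $v$, whose length is both at least $j$ and $o(j)$. Thus $v=0$, a contradiction.
\end{proof}

The algebra $U(f\otimes R)$ is commutative and graded by length. Let $\mu_\psi$ be its endomorphism $f(\varphi)\mapsto f(\psi\varphi)$. A subspace $P\subset U(f\otimes R)$ is \emph{nilpotent on} a vector $v$ if $P^rv=0$ for some $r$.

\begin{lem}\label{mult}
\textup{(i)} Let $\fk\subset\hg(R)$ be a subalgebra with $P\subset U(\fk\cap(f\otimes R))$. In any $\fk$-module the vectors on which $P$ is nilpotent form a submodule.

\textup{(ii)} Let $R$ be finitely generated and let $P$ be homogeneous of length $b$. If $P$ is nilpotent on a vector $v$ of an integrable module, then so is $\mu_\psi P$.
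\end{lem}
\begin{proof}
Any three operators $\ad f(\varphi)$ have product zero. So $P^rv=0$ implies $P^{r+2}\xi v=0$ for $\xi\in\fk$, which gives (i).

For (ii) put $g=\exp(-\frac12h(\log(1+\tau\psi)))$, a formal series in $\tau$. For $a\in P^m$ we have $\mu_{1+\tau\psi}(a)v=gag^{-1}v$, and the left side is a polynomial in $\tau$ of degree at most $bm$. By Lemma~\ref{short}, the coefficients of $g^{-1}v$ up to order $bm$ lie in $U_{o(m)}v$. By the first paragraph they are killed by $P^m$ when $m$ is large. So the polynomial is zero, and its coefficient of $\tau^{bm}$ is $\mu_\psi(a)v$.
\end{proof}

We need some elementary facts about $\mathfrak{sl}_2$. Let $h,E$ be operators on a space $M$ with $[h,E]=2E$, and let $M_j$ be the $j$-eigenspace of $h$. For $c\in\mathbb Z$ put
$$
W_c(M)=\operatorname{span}\{E^iw\mid i,m\geq0,\ w\in M_{c-m},\ E^{m+1}w=0\}.
$$
This is the sum of the images of finite dimensional $\mathfrak{sl}_2$-modules under maps that commute with $E$ and raise weights by $c$. Therefore:
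\begin{enumerate}
\item[(W1)] A bilinear map compatible with $h$ and $E$ sends $W_c\times W_{c'}$ into $W_{c+c'}$.
\item[(W2)] $W_{c-1}(M)=0$ if and only if $E^m$ is injective on $M_{c-m}$ for all $m\geq1$. In this case there is a unique $F$ on $W_c(M)$ for which $(E,h-c,F)$ is a locally finite $\mathfrak{sl}_2$-triple. A map between locally finite $\mathfrak{sl}_2$-modules that commutes with the first two members of the triple commutes with the third.
\end{enumerate}

Let $z=(z_1,\dots,z_n)$ and let $\varphi\in R[[z]]$ be a unit with constant term $\varphi_0$. Put $c=\chi(d\varphi_0/\varphi_0)$. If $V$ is integrable, then $e(\varphi),\,h+c,\,f(\varphi^{-1})$ is a locally finite triple on each $V[z]/(z)^N$. So for $w\in V[[z]]$ of $h$-weight $j$,
\begin{equation}\label{flip}
e(\varphi)^mw=0\iff f(\varphi^{-1})^{m+j+c}w=0,
\end{equation}
where a power with negative exponent is read as the identity. For a formal series $Y$, let $\co Y$ denote the span of its coefficients.

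\begin{lem}\label{generic}
Let $V$ be integrable of countable dimension, let $\psi_1,\dots,\psi_n\in R$, and put $X=f\big((1-\sum z_i\psi_i)^{-1}\big)$. Suppose that $k\geq0$ and that $\co{X^k}$ kills no nonzero vector. Then $W_{k-1}(V)=0$ for $E=e(1-\sum a_i\psi_i)$, provided $a\in\C^n$ avoids a countable union of proper subvarieties.
\end{lem}
\begin{proof}
Fix $m\geq1$ and a finite dimensional subspace of $V_{k-m}$. The $a$ for which $E^m$ is not injective on it form a subvariety, which we must show is proper. Otherwise some nonzero $w(z)\in V_{k-m}[z]$ is killed by $e(1-\sum z_i\psi_i)^m$, and then $X(z)^kw(z)=0$ by \eqref{flip}. Write $w(z)=\sum_{j=1}^rb_j(z)w_j$ with distinct monomials $b_j$, and take independent copies $z^{(1)},\dots,z^{(r)}$ of $z$. The product $\prod_iX(z^{(i)})^k$ kills every $w(z^{(i)})$. Since $\det(b_j(z^{(i)}))\neq0$, it kills every $w_j$. Thus $\co{X^k}^rw_j=0$, a contradiction.
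\end{proof}

\section{Description of an irreducible integrable module at infinity}
In this section $R=\C[x_1,\dots,x_n]$ with $n\geq1$, $\fL=\hg(R)$, and $V$ is an irreducible integrable $\fL$-module.

\subsection{The level}
The \emph{level} of a series $Y$ with coefficients in $f\otimes R$ is the supremum of the integers $\kappa\geq0$ such that $\co{Y^\kappa}$ kills no nonzero vector of $V$. If the level $\kappa$ is finite, Lemma~\ref{mult} shows that $\co{Y^{\kappa+1}}$ is nilpotent on every vector and that each $\mu_\psi Y$ has level at most $\kappa$.

By \eqref{flip} the series $\mathbf X=f\big((1-\sum z_ix_i)^{-1}\big)$ has finite level $k$. By Lemma~\ref{generic} we can choose a linear form $t\neq0$ with $W_{k-1}(V)=0$ for $E=e(1-t)$. The one variable series
$$X=f\big((1-zt)^{-1}\big)$$
also has level $k$. Indeed $\co{X^{k+1}}\subset\co{\mathbf X^{k+1}}$. Conversely, a vector of weight $k-m$ killed by $\co{X^k}$ is killed by $e(1-zt)^m$, hence by $e(1-t)^m$, and so is zero.

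Write $R=\C[t,y_2,\dots,y_n]$ and put $y_1=1$. Let $k_j$ be the level of $X_j=\mu_{y_j}X$. For $0\neq p\in\C[t]$ define an ideal of $\fL$ and a homogeneous subspace of its enveloping algebra by
$$
\fa(p)=(\g\otimes pR)\oplus\Omega^1_R/dR,\qquad \cP(p)=\prod_{j=1}^n\co{(\mu_pX_j)^{k_j}}.
$$
Call an $\fa(p)$-module \emph{torsion} if for each vector $w$ and each sequence $a_1,a_2,\dots$ in $\cP(p)$, some $a_i\cdots a_1w$ is zero. This class is closed under submodules, quotients, extensions and sums. By Lemma~\ref{mult}(i), a module is torsion free exactly when $\cP(p)$ kills no nonzero vector. The largest torsion free quotient is reached by repeatedly (transfinitely) factoring out the vectors on which $\cP(p)$ is nilpotent.

If $Y=f(\psi/(1-zt))$ and $0\neq p'\in\C[t]$, then $\mu_{p'}Y-p'(z^{-1})Y$ has only finitely many nonzero coefficients, all in $f\otimes\psi\C[t]$. These act locally nilpotently on $V$. So in any $\fa(p)$-subquotient of $V$,
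\begin{equation}\label{indep}
\cP(p)\text{ and }\cP(pp')\text{ are nilpotent on the same vectors,}
\end{equation}
and likewise for their individual factors. In particular $V$ is torsion free for every $p$.

\begin{prop}\label{cover}
Let $V_0\subset V$ be a nonzero finite dimensional $\g$-submodule. There is an $r$ such that for all pairwise coprime nonzero $p_1,\dots,p_r\in\C[t]$, with product $p$, the $\fa(p)$-module $V/\sum_iU(\fa(p_i))V_0$ is torsion.
\end{prop}
\begin{proof}
Choose $b$ with $\co{X_j^{k_j+1}}^bV_0=0$ for all $j$. If $\prod_iX_j(z_i)^{a_i}$ does not kill $V_0$, then every $a_i$ is less than $b(k_j+1)$, and fewer than $b$ of them exceed $k_j$. So there is an $N$ such that, for all $j$ and $m$,
\begin{equation}\label{excess}
\text{monomials of degree $k_jm+N$ in $X_j(z_1),\dots,X_j(z_m)$ kill $V_0$.}
\end{equation}
Take $r=Nn\dim\g$.

Put $\fa=\fa(p)$ and $\Xi=\g\otimes\sum_jy_j\C[t]$. Since $\Xi$ generates $\fL$, the $(\g+\fa)$-modules $V_i=U(\fa)\sum_{l\leq i}\Xi^lV_0$ exhaust $V$. Each $\xi\in\Xi$ induces an $\fa$-linear operator of degree one on $\gr V$, which is zero if $\xi\in\fa$. Let $T\subset\gr V$ consist of the vectors on which $\cP(p)$ is nilpotent. It is stable under these operators, under $\fa$, and under $\g$ and hence $G$.

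We claim that if $w\in\gr_NV$ is obtained from $V_0$ by $N$ operators from $f\otimes y_j\C[t]$, then $w\in T$. Put $m=\deg p+1$, $\kappa=k_j$, $Y=\mu_pX_j$, and
$$
Z=f\Big(\frac{y_j\,p}{\prod_{i=1}^m(1-z_it)}\Big)=\sum_ic_iX_j(z_i)=\sum_ic_i'\,Y(z_i).
$$
These are the partial fraction expansions of $p/\prod(1-z_it)$ and of $1/\prod(1-z_it)$, and all $c_i,c_i'\in\C(z_1,\dots,z_m)$ are nonzero. Denominators cause no harm, as spaces of formal power series have no $\C[[z_1,\dots,z_m]]$-torsion.

By \eqref{excess}, $Z^{\kappa m}X_j(z_{i_1})\cdots X_j(z_{i_N})V_0=0$. Read this in $\gr_NV$, with $Z$ acting through $\fa$. The functions $(1-z_it)^{-1}$ span $\C[t]/(p)$ over $\C(z_1,\dots,z_m)$, so $Z^{\kappa m}w=0$. Now work in the commutative ring $U(f\otimes pR)/\operatorname{Ann}(w)$. The ideal generated by $\co{Y^{\kappa+1}}$ is nilpotent. Modulo this ideal, $Z^{\kappa m}$ is a nonzero multiple of $\prod_iY(z_i)^\kappa$. So $\co{Y^\kappa}$ is nilpotent on $w$, which proves the claim. By $G$-invariance the claim holds with any $x\in\mathcal B$ in place of $f$.

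We have $\Xi=\sum_i\Xi_i$, where $\Xi_i=(p/p_i)\Xi$, and operators from different $\Xi_i$ commute on $\gr V$. Consider a product of elements $x(y_j\varphi\,p/p_i)$, with $x\in\mathcal B$ and $\varphi\in\C[t]$, applied to $V_0$. If some index $i$ is missing, the result lies in $U(\fa(p_i))V_0$. Otherwise, in $\gr V$, we can move one factor for each $i$ to the right end, in any order. Some $N$ of these $r$ factors have the same pair $(x,j)$, so the class lies in $T$. Thus the images of the $V_i$ filter $V/\sum_iU(\fa(p_i))V_0$ with torsion quotients.
\end{proof}

\subsection{Inverting a linear function}
\begin{prop}\label{invert}
There is a $q\in\C$ such that, with $\ell=t-q$ and $R'=R[\ell^{-1}]$, the $\fL$-module $V$ embeds in an irreducible integrable $\hg(R')$-module $V'$ with $\chi(d\ell/\ell)=-k$.
\end{prop}
\begin{proof}
Let $\fs=\operatorname{span}\{e,h,f\}\otimes\C[t]$, a subalgebra of $\fL$. For $q\in\C$ put $\ell=t-q$ and $E=e(\ell)$. For the adjoint action, $W_{-1}(\fL)=0$, and $\fu=W_0(\fL)$ contains $\fa(\ell^2)$, $f\otimes R$ and $h\otimes\ell R$. By (W1), $\fu$ is a subalgebra and preserves the spaces $W_c$ of any module. By (W2) it carries an operator $F$, which we denote by $\delta$. This is a derivation, and modulo the center it equals $\ad f(\ell^{-1})$.

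\smallskip
\emph{Step 1: a quotient of $V$.}
Let $v\neq0$ be a weight vector killed by $\co{X^{k+1}}$, of weight $k-m$. By \eqref{flip}, $m\geq0$ and all monomials of degree $m+1$ in $e(1),e(t)$ kill $v$. Hence $v\in W_k(V)$ for every $q$. Let $m'$ be the largest degree of such a monomial not killing $v$. Then $w(q)=e(t-q)^{m'}v$ is a nonzero polynomial in $q$, lies in $W_k(V)$, and is killed by $e(1)$. Since $\fs+\fa(\ell^2)\subset\fu+\C h+\C E+\C e(1)$, the PBW theorem gives
$$D(q):=U(\fs+\fa(\ell^2))\,w(q)\subset W_k(V).$$

For a finite set $S\subset\C$ put $D(S)=\sum_{q\in S}D(q)$ and $p_S=\prod_{q\in S}(t-q)^2$. Then $D(S)$ is stable under $\fk_S=\fs+\fa(p_S)$. Consider the vectors that lie in $D(S)$ for every $S$ of sufficiently large cardinality. By interpolation they include the coefficients of $w(q)$. They form a submodule, because $\fL=\fa(p_S)+\fa(p_{S'})$ for disjoint $S,S'$. So every vector of $V$ has this property.

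Let $Q_S$ be the largest torsion free quotient of $V/D(S)$. It is a $\fk_S$-module, and by \eqref{indep} it does not change if torsion is defined by a multiple of $p_S$. We have $Q_\emptyset=V$. If $|S|$ is large, we can split $S$ into $r$ blocks $S_i$ with $V_0\subset D(S_i)$, and Proposition~\ref{cover} gives $Q_S=0$.

The space $\co{X^k}$ kills no nonzero vector of $Q_S$, since $\cP(p_S)$ would be nilpotent on such a vector, by the argument for \eqref{indep}. By Lemma~\ref{generic} for $\fs$, we have $W_{k-1}(Q_S)=0$ for all but countably many $q$. Starting from $S=\emptyset$, adjoin such points $q\notin S$ one at a time. We arrive at $S$ and $q$ with
$$Q:=Q_S\neq0,\qquad W_{k-1}(Q)=0,\qquad Q_{S\cup\{q\}}=0.$$
Fix them, and put $\fk=\fk_S$, $\fa=\fa(p_S\ell^2)$ and $\fc=\fk\cap\fu\supset\fa$. The image $D$ of $D(q)$ in $Q$ lies in $W_k(Q)$, and $Q/D$ is a torsion $\fa$-module. Multiplication by $\ell$ is injective on $\fL/\fk$, so $\delta(\fc)\subset\fc$. By (W2) there is an operator $F$ on $W_k(Q)$ with $[E,F]=h-k$ and $[F,\xi]=\delta(\xi)$ for $\xi\in\fc$.

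\smallskip
\emph{Step 2: extending $F$.}
Let $\widetilde Q\supset Q$ be the module of quotients of the $\fa$-module $Q$ for our torsion class \cite[Ch.~IX]{St}. Thus $\widetilde Q/Q$ is torsion, and $\widetilde Q$ is \emph{closed}: $\Hom_\fa(T,\widetilde Q)=\operatorname{Ext}^1_\fa(T,\widetilde Q)=0$ for torsion $T$. Call a submodule dense if the quotient is torsion. A homomorphism from a dense submodule to a closed module extends uniquely. If it was linear over a larger algebra containing $\fa$ as an ideal, then so is the extension, by uniqueness.

Suppose such a larger algebra acts on $\widetilde Q$, and $\partial$ is a derivation of it. Let $\Phi$ map a dense submodule to $\widetilde Q$, with $[\Phi,\xi]=\partial\xi$. Let $\xi$ act on $\widetilde Q\oplus\widetilde Q$ by $(w,w')\mapsto(\xi w,\xi w'+(\partial\xi)w)$. This module is closed, being an extension of closed modules, and $w\mapsto(w,\Phi w)$ is a homomorphism. Hence $\Phi$ extends uniquely to $\widetilde Q$ with the same commutators.

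Applying this to $\fa$ and the elements of $\fk$ makes $\widetilde Q$ a $\fk$-module. Applying it to $\fc$ and $\delta$ extends $F$ to $\widetilde Q$. By uniqueness $(E,h-k,F)$ is still an $\mathfrak{sl}_2$-triple. We claim that on $\widetilde Q$
\begin{equation}\label{two}
W_{k-1}=0,\qquad(\ad e)^3F=0.
\end{equation}
Suppose $0\neq w\in\widetilde Q_{k-m}$ and $E^mw=0$. As $\widetilde Q$ is torsion free and $\widetilde Q/Q$ is torsion, some product $a$ of elements of $\cP(p_S\ell^2)$ has $0\neq aw\in Q$. If $a$ has length $b$, then $aw$ has weight $k-m-2b$ and is killed by $E^{m+2b}$. This contradicts $W_{k-1}(Q)=0$.

Next, $F|_D\in\Hom(D,Q)$ has weight $-2$ and commutes with $f$. Both $D$ and $Q$ are locally finite over $e,h,f$, so $(\ad e)^3F$ vanishes on the dense submodule $D$. Its commutator with a weight vector of $\fa$ is given by an element of $\fL$ of positive weight. This element is central, because $(\ad e)^3f(\ell^{-1})=0$, and hence zero. So $(\ad e)^3F$ is $\fa$-linear, and \eqref{two} follows.

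\smallskip
\emph{Step 3: returning to $\fL$.}
The map $V\to\widetilde Q$ embeds $V$ in the coinduced module
$$\cM=\Hom_{\fk}(U(\fL),\widetilde Q)=\Hom_{\fc}(U(\fu),\widetilde Q),$$
where the equality holds because $\fL=\fk+\fu$. Define $(F\phi)(u)=F\phi(u)-\phi(\delta u)$ for $u\in U(\fu)$. The elements $E$ and $h$ act by the analogous formulas. So $(E,h-k,F)$ is a triple on $\cM$, and $[F,\xi]=\delta(\xi)$ for $\xi\in\fu$.

Evaluation at $1$ commutes with $\fk$ and $F$. Its kernel contains no nonzero $\fa(\ell^2)$-submodule, since $\fL=\fk+\fa(\ell^2)$. Now $W_{k-1}(\cM)$ is such a submodule. By the commutator computation in Step 2, so is the image of $(\ad e)^3F$. Hence \eqref{two} holds on $\cM$.

Let $\cM_0\supset V$ be spanned by the vectors of integral $h$-weight killed by a power of $E$. It is stable under $\fL$ and $F$. If $w$ has weight $j$ and $E^mw=0$, then $F^Nw$ has weight $j-2N$ and is killed by $E^{m+N}$. For large $N$ it lies in $W_{k-1}(\cM)=0$. So the triple is locally finite on $\cM_0$, and $\cM_0=W_k(\cM_0)$.

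\smallskip
\emph{Step 4: the relations.}
Let $\mathfrak G\subset(\g\otimes R')\times\End(\cM_0)$ be the Lie algebra generated by the image of $\fL$ and by $(f(\ell^{-1}),F)$. It projects onto $\g\otimes R'$. We show that the kernel $\mathfrak Z$ is central.

Every $(\eta,\Phi)\in\mathfrak G$ satisfies $[\Phi,\xi]\equiv[\eta,\xi]$ modulo scalars for $\xi\in\fa(\ell^N)$ and $N$ large. Indeed the generators do, and the property passes to brackets. So $\Phi\in\mathfrak Z$ commutes with some $\fa(\ell^{2N})$. By \eqref{two} the root vectors of $\fs$ act nilpotently on each generator of $\mathfrak G$, hence locally nilpotently on $\mathfrak G$. Therefore $\Phi$ generates a finite dimensional module $\mathfrak Z'$ over $\fs/\ell^{2N}\fs$.

By (W1), $W_{-1}(\mathfrak Z')$ maps $\cM_0$ into $W_{k-1}(\cM_0)=0$, so it is zero. Thus $(\ad f)^m(\ad E)^m$ is injective on $\mathfrak Z'_{-m}$ for $m\geq1$. It is also nilpotent, since $E$ kills every composition factor of $\mathfrak Z'$. So $\mathfrak Z'$ has no negative weights, and $h$ centralizes $\mathfrak Z$. As $h$ generates $\mathfrak G$ as an ideal, $\mathfrak Z$ is central.

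By universality $\hg(R')$ maps to $\mathfrak G$, and so acts on $\cM_0$. This extends the action of $\fL$, because $\fL$ is perfect. The element $f(\ell^{-1})$ acts as $F$, so $\overline{d\ell/\ell}$ acts as $-k$. On $U(\hg(R'))V$ the root vectors of $\fL$ and $F$ are locally nilpotent. The product of the reflections for $(e,h,f)$ and $(E,h-k,F)$ multiplies $\g_\alpha\otimes R'$ by $\ell^{\pm\alpha(h)}$, up to a constant. Every root is Weyl conjugate to one with $\alpha(h)\neq0$, so $U(\hg(R'))V$ is integrable. It is generated by any nonzero vector of $V$, and we take for $V'$ an irreducible quotient.
\end{proof}

\subsection{The evaluation factor}
Put $s=\ell^{-1}$ and $B=\C[s,sx_1,\dots,sx_n]$, so that $R'=B[s^{-1}]$. Fix $0\neq v\in V'$ and let $\mathcal N=U(\hg(B))v$.

\begin{lem}\label{bounded}
The module $\mathcal N$ has finitely many $\g$-weights, and $\chi(B\,dB)=0$.
\end{lem}
\begin{proof}
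Since $\mu_\ell\mathbf X$ has level at most $k$, some nonzero $w\in V$, of weight $j$ say, is killed by $(\mu_\ell\mathbf X)^{k+1}$. Apply \eqref{flip} in $V'$ with $\varphi=s(1-\sum z_ix_i)$, for which $c=k$. It shows that all monomials of degree $1-j$ in $e(s),e(sx_1),\dots,e(sx_n)$ kill $w$. The span of these elements contains $e(1)$. So we can apply \eqref{flip} again with $\varphi=1-z_0s-\sum z_isx_i$, for which $c=0$. This gives $f(\varphi^{-1})w=0$, that is, $(f\otimes B)w=0$.

By Lemma~\ref{mult}(i) and $G$-conjugation, there is an $m$ with $(x\otimes B)^mv=0$ for all $x\in\mathcal B$. Reordering words shows that $\mathcal N$ is spanned by words of length at most $m\dim\g$ applied to $v$. So it has finitely many weights.

Let $\varphi,\psi\in B$. On the top $h$-weight space of $\mathcal N$, the operator $e^mf(\psi)^m$ equals $m!\,h(\psi)^m$ plus a polynomial of lower degree in the $h(\psi^i)$. It is zero for large $m$. Commuting $m$ times with $h(\varphi)$ gives $\chi(\psi\,d\varphi)^m=0$.
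\end{proof}

\begin{lem}\label{capelli}
There are $M\geq0$ and an ideal $I\subset B$ of finite codimension with $(\g\otimes s^MI)v=0$.
\end{lem}
\begin{proof}
Put $\g_M=\g\otimes s^MB$, so that $\g_M^{\otimes r}$ is a $B^{\otimes r}$-module. For $\xi\in\g_M^{\otimes r}$ and $\omega\in\bigwedge^rB\subset B^{\otimes r}$, let $c(\xi,\omega)$ be the operator on $V'$ obtained by multiplying together the tensor factors of $\omega\xi$. By Lemma~\ref{bounded} no central terms appear in
\begin{equation}\label{move}
[\eta,c(\xi,\omega)]=c((\ad\eta)\xi,\omega)
\end{equation}
if $\eta\in\g\otimes B$, or if $\eta\in\g\otimes R'$ and $M$ is large. So for fixed $\omega$, the vectors killed by $c(\g_M^{\otimes r},\omega)$ for large $M$ form a submodule. Call $\omega$ \emph{null} if this submodule is $V'$. Otherwise it is zero.

We first show that all $\omega$ are null for large $r$. The module $\mathcal N$ has a finite filtration in which each factor is a sum of quotients of one global Weyl module $W$ for $\g\otimes B$. By \cite{CFK}, $W$ is finitely generated over a finitely generated commutative algebra $A$ of endomorphisms. So $\g\otimes B\otimes A$ acts on $W$ through $\g\otimes B'$, where $B'$ is a quotient ring of $B\otimes A$ that is finite over $A$. On $W$, the operator $c(\xi,\omega)$ depends only on the image of $\omega$ in $\bigwedge^r_AB'$, which is zero for large $r$. By Laplace expansion, $c(\xi,\omega)\mathcal N=0$ for large $r$.

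Let $r\geq0$ be maximal such that some $\omega_0=\varphi_1\wedge\dots\wedge\varphi_r$ is not null. The ideal of $B^{\otimes(r+1)}$ generated by $\bigwedge^{r+1}B$ is finitely generated. So there is an $M$ such that $c(\g_M^{\otimes(r+1)},\bigwedge^{r+1}B)$ kills $v$, and hence kills $\mathcal N$. By \eqref{move}, a product $(\psi_1\xi_1)\cdots(\psi_{2r}\xi_{2r})$ with $\xi_i\in\g_M$ vanishes on $\mathcal N$ after alternation in any $r+1$ of the $\psi_i\in B$. The only Schur functor in $\bigwedge^r\otimes\bigwedge^r$ with at most $r$ rows lies in the symmetric square. Therefore, for $\xi,\xi'\in\g_M^{\otimes r}$,
\begin{equation}\label{exchange}
c(\xi',\omega')c(\xi,\omega)=c(\xi',\omega)c(\xi,\omega')\quad\text{on }\mathcal N.
\end{equation}

Consider a finite sum $a(\omega)=\sum_iu_ic(\xi_i,\omega)w_i$ with $u_i\in U(\hg(R'))$, $\xi_i\in\g_M^{\otimes r}$ and $w_i\in\mathcal N$. Let $\xi'\in\g_{M'}^{\otimes r}$ with $M'$ large. Moving $c(\xi',\cdot)$ past the $u_i$ by \eqref{move} and using \eqref{exchange}, we get
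$$c(\xi',\omega)a(\omega_0)=c(\xi',\omega_0)a(\omega).$$
As $\omega_0$ is not null, $a(\omega_0)=0$ implies $a(\omega)=0$. So $a(\omega_0)\mapsto a(\omega)$ is a well defined endomorphism of $V'$, hence a scalar $\lambda(\omega)$. That is, $c(\xi,\omega)=\lambda(\omega)c(\xi,\omega_0)$ on $\mathcal N$.

Finally let $\varphi\in B$ and $\eta\in\g_M$. Expand $c(\xi\otimes\eta,\omega_0\wedge\varphi)v=0$ along the last factor. This gives $c(\xi,\omega_0)(\varphi'\eta)v=0$, where $\varphi'\in\varphi+\sum\C\varphi_i$ does not depend on $\xi$ or $\eta$. Hence $(\varphi'\g_M)v=0$. The ideal $I=\{\psi\in B\mid(\psi\g_M)v=0\}$ thus has codimension at most $r$.
\end{proof}

Enlarging $M$ and $I$, we may assume that $s$ is invertible modulo $I$, so that $B/I$ is a quotient of $R'$. Every vector of $V'$ is killed by $\g\otimes s^MI$ for large $M$. Choose $\epsilon_M\in s^MB$ with $\epsilon_M\equiv1\bmod I$, and define $\sigma(x(\psi))w=x(\epsilon_M\psi)w$ for $M$ large.

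Then $\sigma$ is an integrable representation of $\g\otimes B/I$. The given action $\rho$ satisfies $[\rho(\xi),\sigma(\eta)]=\sigma([\xi,\eta])$, so $\rho-\sigma$ is an integrable representation commuting with $\sigma$. Since $\sigma$ is locally finite, it has a finite dimensional irreducible submodule $\cE$. Therefore
$$V'\cong V''\otimes\cE,\qquad V''=\Hom_\sigma(\cE,V'),$$
where $V''$ is irreducible and integrable, and each of its vectors is killed by $\g\otimes s^MB$ for large $M$.

\subsection{The smooth factor}
A module for the affine algebra $\g((z))\oplus\C K$ is \emph{smooth} if each vector is killed by some $z^M\g[[z]]$. The \emph{standard} modules are the irreducible highest weight modules $L(\Lambda)$ with $\Lambda$ dominant integral, and $\Lambda(K)$ is the level. A smooth integrable module on which $K$ is a scalar is a direct sum of standard modules \cite[\S3]{DLM}.

\begin{prop}\label{smooth}
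There is a homomorphism $R'\to\prod_i\C((z_i))$ to a finite product, with dense image and with $s$ of positive order in each factor, such that $V''$ is the pull back of a tensor product $\bigotimes_iL(\Lambda_i)$ of standard modules.
\end{prop}
\begin{proof}
By continuity the operators $x(\psi)$ are defined on $V''$ for $\psi$ in $R^\sharp=\C((s))[y_2,\dots,y_n]$. For $\psi\in R'$ put
$$
x(\psi;z)=\sum_{m\in\mathbb Z}x(\psi s^m)z^{-m-1},\qquad K(\psi)=\sum_{m\in\mathbb Z}\chi(\psi s^m\,ds)z^{-m-1}\in\C((z)).
$$
The first formula makes sense for $\psi\in R^\sharp$, and $x(a(s)\psi;z)=a(z)x(\psi;z)$. The affine algebra in the variable $s$ acts smoothly and integrably with level $k$, so $e(1;z)^{k+1}=0$ \cite[\S6.6]{LL}. Conjugating by $\exp(\frac12h(\log(1+\tau\psi)))$ and taking the coefficient of $\tau^{k+1}$ gives $e(\psi;z)^{k+1}=0$.

By \eqref{bracket} these fields are mutually local, so they generate a vertex algebra \cite[Ch.~5]{LL}. Write $f_{(m)}$ for the $m$-th product with $f(1;z)$. We have $f_{(0)}e(\psi;z)=-h(\psi;z)$, $f_{(1)}e(\psi;z)=K(\psi)$ and $h(\varphi;z)_{(0)}e(\psi;z)=2e(\varphi\psi;z)$. The operator $f_{(1)}$ is $\C((z))$-linear, and the commutator formula gives
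$$
f_{(1)}\prod_le(\psi_l;z)=\sum_iK(\psi_i)\prod_{l\neq i}e(\psi_l;z)-2\sum_{i<j}e(\psi_i\psi_j;z)\prod_{l\neq i,j}e(\psi_l;z).
$$
Apply $f_{(1)}^k$ to $e(\psi;z)^{k+1}=0$. We obtain $e(\pi(\psi);z)=0$ for a polynomial $\pi$ over $\C((s))$ of degree $k+1$, with leading coefficient $(-2)^k\prod_{j=2}^{k+1}\binom j2\neq0$.

The set $J=\{\psi\in R^\sharp\mid e(\psi;z)=0\}$ is an ideal, as one sees by commuting with $h\otimes R^\sharp$, and $\g\otimes J$ acts by zero. It contains a nonzero polynomial in each $y_j$, so $R^\sharp/J$ is finite dimensional over $\C((s))$. By universality $V''$ is a $\hg(R^\sharp/J)$-module. It is integrable, since each $\psi\in R^\sharp$ is an element of $R'$ plus one whose currents kill a given vector.

By Lemma~\ref{nil} we may divide by the nilradical. The quotient is a finite product of fields $\C((z_i))$, in which $R'$ is dense. The cocycle $\chi(\psi\,d\varphi)$ is a linear combination of the residues when $\varphi,\psi$ are Laurent polynomials in the $z_i$, and hence in general by continuity in each variable. So $V''$ is an irreducible, smooth, integrable module for finitely many commuting affine algebras. It is therefore a tensor product of standard modules.
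\end{proof}

\section{Main result}
Now let $R$ be any finitely generated commutative $\C$-algebra. A \emph{branch} of $R$ is a homomorphism $\gamma:R\to K_\gamma=\C((z))$ whose image is not contained in $\C[[z]]$ and generates a dense subfield. Branches that differ by a change of the parameter $z$ are identified. An irreducible closed curve in $\Spec R$ has finitely many branches, one for each puncture of its normalization. All other branches have $\dim R/\ker\gamma\geq2$. A finite set of branches is \emph{admissible} if it does not contain all the branches of any irreducible curve.

Let $L_\gamma(\Lambda)$ be the pull back of $L(\Lambda)$ along $\gamma$. The class of a form $\omega$ acts on it by $\Lambda(K)\Res\gamma^*\omega$. For a closed point $a\in\Spec R$, let $V_a(\lambda)$ be the evaluation module at $a$ with dominant integral highest weight $\lambda$. Every finite dimensional irreducible $\hg(R)$-module is a tensor product of such modules at distinct points (the center acts with trace zero; see \cite{CFK}).

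We begin with an approximation property of admissible sets.

\begin{prop}\label{dense}
Let $\Gamma$ be admissible and $I\subset R$ an ideal of finite codimension. Then $R$ is dense in $R/I\times\prod_{\gamma\in\Gamma}K_\gamma$.
\end{prop}
\begin{proof}
We show by induction on $|\Gamma|$ that $I$ is dense in $K_\Gamma=\prod K_\gamma$. Let $\Gamma\neq\emptyset$. We first find $\epsilon\in I$ with nonzero image in $K_\Gamma$ and with $\gamma(\epsilon)\in z\C[[z]]$ for all $\gamma\in\Gamma$. If the image of $R$ has Krull dimension at least two, its elements of degree at most $m$ span a space of at least quadratic dimension in $m$. Their poles have order $O(m)$, so $\epsilon$ exists. Otherwise all branches lie on curves. The elements of $I$ vanishing on all but one of these curves give a subspace of finite codimension in the coordinate ring of the normalization of the remaining curve. One of its punctures is not in $\Gamma$, so $\epsilon$ exists by Riemann-Roch.

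Let $S=\{\gamma\in\Gamma\mid\gamma(\epsilon)\neq0\}$. Then $K_S$ is finite dimensional over $\C((\epsilon))$. The $\C((\epsilon))$-subalgebra generated by $R$ maps onto each $K_\gamma$ with $\gamma\in S$. The kernels are distinct, because the branches are distinct. So this subalgebra is $K_S$. It follows that the $\C[[\epsilon]]$-span of $\epsilon R$ is open in $K_S$. This span is stable under an element of $R$ with a pole on every branch of $S$, so it equals $K_S$. Thus the closure of $I$ contains $K_S$, and induction applies to $\Gamma\setminus S$.
\end{proof}

When all branches of a curve are in use, the levels can be lowered.

\begin{lem}\label{lower}
Let $C$ be a smooth irreducible affine curve with set of punctures $S$. Let $T=\bigotimes_{p\in S}L_p(\Lambda_p)$, with all levels $k_p\geq1$, and let $T'=\bigotimes_{p\in S}L_p((k_p-1)\Lambda_0)$. The $\hg(\C[C])$-homomorphisms $T\to T'\otimes\cE$, with $\cE$ finite dimensional, have no common kernel.
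\end{lem}
\begin{proof}
The weight $\Lambda_p-(k_p-1)\Lambda_0$ has level one, so it is conjugate under the affine Weyl group to a dominant weight $M_p$. The PRV theorem for Kac-Moody algebras (Kumar, Mathieu; see \cite{Lit}) gives $L(\Lambda_p)\subset L((k_p-1)\Lambda_0)\otimes L(M_p)$. So it suffices to show that the maps from $T_1=\bigotimes L_p(M_p)$ to finite dimensional modules have no common kernel.

Choose distinct points $a_p\in C$, and let $C'$ be their complement in $C$. Let $T_2$ be the tensor product of the level one standard modules with the dual weights $M_p^*$, placed at the $a_p$. By the factorization rules \cite{TUY,B}, a space of conformal blocks whose weights come in dual pairs is nonzero in every genus. So there is a nonzero $\g\otimes\C[C']$-invariant pairing $T_1\times T_2\to\C$. By Proposition~\ref{dense}, $T_1$ is irreducible over $\hg(\C[C'])$, so the pairing has no kernel in $T_1$. Finally, $T_2$ is a union of finite dimensional $\g\otimes\C[C]$-modules, and we map $T_1$ to their duals.
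\end{proof}

\begin{thm}\label{main}
Let $\g$ be a finite dimensional simple complex Lie algebra and $R$ a finitely generated commutative $\C$-algebra. The irreducible integrable $\hg(R)$-modules are exactly the modules
\begin{equation}\label{list}
\bigotimes_{\gamma\in\Gamma}L_\gamma(\Lambda_\gamma)\ \otimes\ \bigotimes_{a\in A}V_a(\lambda_a),
\end{equation}
where $\Gamma$ is an admissible set of branches, $A$ is a finite set of closed points of $\Spec R$, and the $\Lambda_\gamma$ and $\lambda_a$ are nonzero dominant integral weights. Different data give nonisomorphic modules.
\end{thm}
\begin{proof}
A module \eqref{list} is integrable, and it is irreducible over the direct sum of the affine algebras and copies of $\g$ acting on its factors. By Proposition~\ref{dense}, any current in this direct sum agrees on a given vector with an element of $\g\otimes R$. So the module is irreducible over $\hg(R)$.

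Suppose the modules with data $(\Gamma,A,\dots)$ and $(\Gamma',A',\dots)$ are isomorphic, and let $\gamma\in\Gamma$. Give $R$ the topology induced from $\C^{A'}\times K_{\Gamma'}$. The product $w$ of the highest weight vectors of the first module is killed by $h(\psi)$ for all $\psi$ near zero. But $h(\psi)w\neq0$ if $\gamma(\psi)$ has a pole, since $\Lambda_\gamma$ has positive level. So $\gamma$ maps a neighborhood of zero into $\C[[z]]$. Multiplying by powers of an element with a pole at $\gamma$ shows that $\gamma$ is continuous. It therefore extends to $\C^{A'}\times K_{\Gamma'}$ and factors through some $K_{\gamma'}$, which forces $\gamma=\gamma'$. By symmetry $\Gamma=\Gamma'$. Proposition~\ref{dense}, applied to the ideal of $A\cup A'$, now shows that the remaining data agree.

Let $V$ be irreducible and integrable, and suppose first that $R$ is a polynomial ring. By Section 3, $V$ embeds in $\bigotimes_{\gamma\in\Gamma}L_\gamma(\Lambda_\gamma)\otimes\cE$, for a finite set $\Gamma$ of distinct branches, nonzero weights $\Lambda_\gamma$, and a finite dimensional module $\cE$. Choose such an embedding with the sum of the levels minimal, and then with $\dim\cE$ minimal. If $\Gamma$ contained all branches of a curve, Lemma~\ref{lower} for its normalization would give a nonzero, hence injective, map from $V$ to a module of the same kind with smaller sum of levels. So $\Gamma$ is admissible. Likewise $\cE$ is irreducible, since otherwise we could replace it by a submodule or a quotient. The target is then a module \eqref{list}, so it equals $V$.

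In general write $R=\widetilde R/J$ with $\widetilde R$ a polynomial ring. Then $V$ is a module \eqref{list} for $\widetilde R$. The closure of $J$ in $\C^A\times K_\Gamma$ is an ideal whose currents act by zero, so it is zero. Hence all the branches and points belong to $R$.
\end{proof}

\begin{cor}\label{center}
\textup{(i)} A linear form $\chi$ on $\Omega^1_R/dR$ is the central character of a nonzero integrable module if and only if $\chi(\overline\omega)=\sum_\gamma k_\gamma\Res\gamma^*\omega$ for finitely many branches $\gamma$ and positive integers $k_\gamma$.

\textup{(ii)} Every irreducible integrable $\g\otimes R$-module is finite dimensional.

\textup{(iii)} Let $R=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ with $n\geq2$. If the central elements of nonzero multidegree kill an irreducible integrable $\hg(R)$-module, then the whole center does.
\end{cor}
\begin{proof}
Every nonzero module has an irreducible subquotient, and tensor products of integrable modules are integrable. This gives (i). For (ii), Proposition~\ref{dense} shows that the central character of \eqref{list} is nonzero when $\Gamma\neq\emptyset$. For (iii), consider the bilinear form $\chi(\psi\,d\varphi)$ on Laurent polynomials of degree at most $m$. For a sum of residues it has rank $O(m)$. For a nonzero $\chi$ concentrated in multidegree zero its rank grows like $m^n$.
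\end{proof}

For a smooth irreducible curve the branches are the punctures, and admissibility says that one puncture is left unused. Differentials without residues, which span a $2g$-dimensional subspace of the center in genus $g$, act by zero on every irreducible integrable module. We make this explicit for the DJKM ring
$$R=\C[t,t^{-1},u\mid u^2=t^4-2ct^2+1],\qquad c\neq\pm1,$$
using the basis $\omega_0=\overline{t^{-1}dt}$, $\omega_{-j}=\overline{t^{-j}u\,dt}$ $(1\leq j\leq4)$ of \cite{CF} and the normalization \eqref{bracket}.

\begin{cor}
The irreducible integrable modules of the DJKM algebra $\hg(R)$ are the tensor products of standard modules at no more than three of its four punctures with finite dimensional evaluation modules at distinct points. The central characters that occur are exactly
$$
\omega_0\mapsto l,\qquad\omega_{-1}\mapsto m+cn,\qquad\omega_{-3}\mapsto-cm-n,\qquad\omega_{-2},\,\omega_{-4}\mapsto0,
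$$
where $l,m,n$ are integers with even sum.
\end{cor}
\begin{proof}
At the punctures $0_\pm$ we have $u=\pm(1-ct^2+\cdots)$, and at $\infty_\pm$ we have $u=\pm t^2(1-ct^{-2}+\cdots)$. These series are even in $t$. Taking residues gives the stated values, with $m=k_{0_+}-k_{0_-}$, $n=k_{\infty_+}-k_{\infty_-}$ and $l=k_{0_+}+k_{0_-}-k_{\infty_+}-k_{\infty_-}$. Every triple with even sum arises from four nonnegative integers, one of which is zero.
\end{proof}

This may be compared with the structure constants of \cite{CF}. The two families of polynomials given there by elliptic integrals are the coefficients of $\omega_{-2}$ and $\omega_{-4}$, so they disappear in every irreducible integrable module. Only the Gegenbauer families remain.

\end{document}
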